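# A moment criterion for the spectrum of random inner-product kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubova, Lu, McKenna and Yau found the limiting spectrum of the kernel matrix $N^{-1/2}f(\langle X_i,X_j\rangle/\sqrt d)$ when $N\asymp d^\ell$ and the data have i.i.d. coordinates with all moments finite. We show that independence of the coordinates is not needed. For an arbitrary distribution on the sphere and a polynomial $f$ of degree $L$, the error in the global law is controlled, uniformly in $N$, by one number: the $4L$-th moment of the inner product of two samples. This gives a necessary and sufficient condition for universality within a natural class of distributions, and it covers all isotropic log-concave data. We also find the limit for anisotropic inner products. For i.i.d. coordinates and $f$ growing like $|x|^r$, we show that the critical moment exponent is $4r/(r+1)$.

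## 1. Introduction

### 1.1 The model and previous results

Let $X_1,\dots,X_N$ be independent copies of a random vector $X\in\mathbb R^d$. Let $\Sigma$ be a deterministic symmetric matrix, equal to $I$ unless stated otherwise. Define
$$A_{ij}=\frac{\mathbf 1_{i\ne j}}{\sqrt N}\,f\Big(\frac{\langle X_i,\Sigma X_j\rangle}{\sqrt d}\Big).$$
Let $\widetilde A$ be the same matrix with $X_i$ replaced by $\sqrt d\,X_i/|X_i|$, and with row and column $i$ equal to zero if $X_i=0$. For $z$ in the upper half-plane $\mathbb H$, write $s_A(z)=N^{-1}\operatorname{tr}(A-z)^{-1}$ and $\eta=\operatorname{Im}z$. Let $Z$ be standard normal, let $h_k$ be the orthonormal Hermite polynomials, and put $c_k=\mathbb E f(Z)h_k(Z)$.

For a finite measure $\nu$ on $\mathbb R$, the equation
$$-\frac1m=z+\int\frac{m}{1+tm}\,\nu(dt)\tag{1.1}$$
has a unique solution $m=m_\nu(z)\in\mathbb H$. It is the Stieltjes transform of a freely infinitely divisible probability measure $\rho_\nu$ with mean zero and variance $\nu(\mathbb R)$ [Maa].

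Cheng and Singer [CS] introduced the model and its Hermite expansion for Gaussian data with $N\asymp d$. Do and Vu [DV] treated non-Gaussian data in that regime. Lu and Yau [LY] treated Gaussian and spherical data with $N\asymp d^\ell$, $\ell\in\mathbb N$; see also [Mis]. The most general global law in the polynomial regime that we know of is the following.

**Theorem (Dubova–Lu–McKenna–Yau [DLMY]).** *Suppose the coordinates of $X$ are i.i.d. with mean zero, variance one and all moments finite. Suppose $N/d^\ell=\kappa+O(d^{-1/2})$ with $\ell,\kappa>0$, and let $f$ be piecewise continuous of polynomial growth. Then the empirical spectral distributions (ESDs) of $A$ and $\widetilde A$ converge to $\rho_{\nu_0}$, where*
$$\nu_0=\mathbf 1_{\ell\in\mathbb N}\,c_\ell^2\,\delta_{c_\ell\sqrt{\ell!\kappa}}+\sum_{k>\ell}c_k^2\,\delta_0 .$$
*For polynomial $f$, the Stieltjes transforms converge at rate $d^{-p_\ell+o(1)}$. Here $p_\ell=1/2$ for integer $\ell$, and $p_\ell=\min(\{\ell\},1-\{\ell\})/2\le1/4$ otherwise.*

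Related work treats the Marchenko–Pastur part alone, or different questions:

- Yaskov [Yas] proved the Marchenko–Pastur law for a single tensor power of a vector with independent coordinates, under second-moment conditions. Cheng and Mikulincer [CM] treated exchangeable unconditional vectors under further moment conditions. Both papers allow the tensor degree to grow, which we do not consider.
- Pandit, Wang and Zhu [PWZ] allow a covariance matrix when $N\asymp d^2$. They use the scaling $f(\langle X_i,X_j\rangle/d)$, which has no semicircular part.
- Kogan, Nandy and Huang [KNH] study extreme eigenvalues under stronger assumptions. The papers [FMPW, MM] prove local laws for sample covariance matrices, assuming concentration of quadratic forms.

### 1.2 New results

A prime on a random vector denotes an independent copy.

**Theorem 1 (one moment suffices).** *Let $X$ have any distribution on the sphere $\{|x|^2=d\}$, and let $f=\sum_{k=0}^Lc_kh_k$ with $L\ge1$. Put*
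$$\beta=\Big|\mathbb E\Big(\frac{\langle X,X'\rangle}{\sqrt d}\Big)^{4L}-\mathbb EZ^{4L}\Big|,\qquad \nu_{N,d}=\sum_{k=1}^Lc_k^2\,\delta_{c_k\sqrt{k!N/d^k}} .$$
*For all $N,d\ge2$ and all $z$ in a compact set $\mathcal K\subset\mathbb H$,*
$$\mathbb E\,|s_A(z)-m_{\nu_{N,d}}(z)|\le C\big(\sqrt\beta+d^{-1/2}+N^{-1/2}\big).$$
*The constant $C$ depends only on $L$, $\max_k|c_k|$ and $\mathcal K$.*

No independence, symmetry, or relation between $N$ and $d$ is assumed. For example, $4L$-wise independent signs have $\beta=O(1/d)$. For linear $f$, a precursor is the Marchenko–Pastur law for codes of dual distance at least five [XX].

For the asymptotic statements we use the following setting.

**(S)** We let $d\to\infty$ and $N=N(d)\to\infty$, and assume that $\kappa_k=\lim N/d^k\in[0,\infty]$ exists for every $k\ge1$. The norms $\|\Sigma\|$ are bounded, and the ESD of $\Sigma$ converges to a law $\chi$ with second moment one.

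Every sequence $N(d)$ has a subsequence along which all $\kappa_k$ exist. Let $\Theta_k$ be a product of $k$ independent variables with law $\chi$, and set
$$\nu_f=\sum_{k\ge1:\ \kappa_k<\infty}c_k^2\;\mathbb E\Big[\Theta_k^2\,\delta_{c_k\sqrt{k!\kappa_k}\,\Theta_k}\Big].\tag{1.2}$$
If $\Sigma=I$ and $N/d^\ell\to\kappa$, then $\nu_f=\nu_0$.

We say that *the global law holds for $f$* if the ESDs of $A$ and $\widetilde A$ converge weakly in probability to $\rho_{\nu_f}$. By (K3) below, the convergence is then almost sure if $N/\log d\to\infty$. We say that $f$ has *growth $r\ge1$* if it is Borel, continuous almost everywhere, and $O(1+|x|^r)$. It is *admissible* if it has growth $r$ for some $r$.

**Theorem 2 (dependent coordinates).** *Assume (S).*

*(a) Suppose that*
$$|X|^2/d\to1\ \text{in probability},\qquad \limsup_{d\to\infty}\mathbb E\big(\langle X,X'\rangle/\sqrt d\big)^{2m}\le\mathbb EZ^{2m}\quad\text{for all }m\in\mathbb N.\tag{1.3}$$
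*Then the global law holds for every admissible $f$.*

*(b) Let $\Sigma=I$ and $N\le d^{O(1)}$. If the global law holds for all indicators of bounded intervals, then $\langle X,X'\rangle/\sqrt d\Rightarrow Z$.*

Thus, suppose that $|X|^2/d\to1$ in probability and that each moment of $\langle X,X'\rangle/\sqrt d$ stays bounded. Then the limit law of [DLMY] holds for all admissible $f$ **if and only if** a single inner product satisfies the central limit theorem.

**Corollary 3.** *Assume (S). Let $X$ be centered with identity covariance, and suppose $\operatorname{Var}\varphi(X)\le C_P\,\mathbb E|\nabla\varphi(X)|^2$ for all locally Lipschitz $\varphi$, with $C_P=d^{o(1)}$. Then the global law holds for every admissible $f$. In particular, it holds for all isotropic log-concave $X$.*

**Theorem 4 (the sharp moment exponent).** *Let the coordinates of $X$ be i.i.d. copies of a fixed variable $\xi$ with mean zero and variance one. For $r\ge1$, put $p_*=4r/(r+1)$.*

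*(a) If $\mathbb E|\xi|^{p_*}<\infty$, then under (S) the global law holds for every $f$ of growth $r$.*

*(b) If $\mathbb E|\xi|^{p}=\infty$ for some $p<p_*$, then for $f(x)=|x|^r$, $\Sigma=I$ and $N=d$, the expected ESDs of $A$ and $\widetilde A$ are not tight.*

*(c) Let $\mathbb E\xi^6<\infty$, let $\Sigma=I$, and let $f$ be a polynomial. For all $N,d\ge2$ and $z\in\mathcal K$,*
$$\mathbb E|s_A(z)-m_{\nu_{N,d}}(z)|+\mathbb E|s_{\widetilde A}(z)-m_{\nu_{N,d}}(z)|\le C_{f,\xi,\mathcal K}\,(d^{-1/2}+N^{-1/2}).$$

Finite variance therefore suffices for ReLU, threshold functions, and every other $f$ of growth one. Taking $r$ to be a large even integer in (b) shows that **the global law holds for all polynomials, in all regimes, if and only if $\mathbb E|\xi|^p<\infty$ for every $p<4$.**

Part (c) implies the rates of [DLMY] under six moments instead of all moments; see the end of Section 7. For non-integer $\ell$, centering at $m_{\nu_{N,d}}$ replaces the exponent $p_\ell\le1/4$ by $\min(1,\ell)/2$.

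**Method.** Positive definiteness of Gegenbauer kernels, as in the theory of spherical designs [DGS], shows that one moment controls the distance from the data distribution to the uniform measure. The main new step, Proposition 8, uses this to transfer concentration of quadratic forms from the uniform measure to the data, for all degrees and all $N$. We then replace the samples one at a time by Gaussian feature vectors inside the log-determinant. Lindeberg replacement was used for kernel matrices in [DV], and the Gaussian model is suggested by the equivalence principle of [LY].

## 2. Preliminaries

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for Schatten norms. The parameter $z$ stays in a compact subset of $\mathbb H$.

### 2.1 Stieltjes transforms

For symmetric $N\times N$ matrices we use the standard bounds
$$|s_M-s_{M'}|\le\frac{\|M-M'\|_2}{\sqrt N\eta^2},\qquad |s_M-s_{M'}|\le\frac{\pi\operatorname{rank}(M-M')}{N\eta}.$$
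The *kernel matrix* of a symmetric function $F$ has entries $\mathbf 1_{i\neq j}N^{-1/2}F(\zeta_i,\zeta_j)$, where the samples $\zeta_i$ are i.i.d. The two bounds have the following consequences for its Stieltjes transform $s$.

- **(K1)** Replacing $F$ by $F_1$ changes $\mathbb Es$ by at most $\eta^{-2}\|F-F_1\|_{L^2}$. Adding a constant to $F$ changes $s$ by $O(N^{-1/2})$.
- **(K2)** Let $\mathcal E$ be an event for one sample. Multiplying $F$ by $\mathbf 1_{\mathcal E}(\zeta)\mathbf 1_{\mathcal E}(\zeta')$ changes $\mathbb Es$ by $O(\mathbb P(\mathcal E^c))$. So does conditioning every sample on $\mathcal E$, as one sees by resampling those outside $\mathcal E$.
- **(K3)** Changing one sample is a perturbation of rank at most two. By McDiarmid's inequality, $\mathbb P(|s-\mathbb Es|>t)\le4e^{-cNt^2}$ and $\operatorname{Var}s\le C/N$.

It therefore suffices to study $\mathbb Es$.

Equation (1.1) is stable. Let $s\in\mathbb H$ with $|s|\le1/\eta$, and put $e=-1/s-z-\int s(1+ts)^{-1}\nu(dt)$. Then
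$$|s-m_\nu(z)|\le4|e|/\eta^2.\tag{2.1}$$
This is trivial if $|e|>\eta/2$. Otherwise uniqueness gives $s=m_\nu(z+e)$, and (2.1) follows. In particular,
$$|m_\nu(z)-m_{\nu'}(z)|\le\frac4{\eta^2}\Big|\int\frac{(\nu-\nu')(dt)}{t-\mathsf F}\Big|,\qquad \mathsf F=-\frac1{m_{\nu'}(z)}.\tag{2.2}$$
Here $\operatorname{Im}\mathsf F\ge\eta$ and $|\mathsf F|\le|z|+\nu'(\mathbb R)/\eta$. Hence vague convergence of $\nu$, with bounded mass, implies convergence of $m_\nu$.

### 2.2 Spherical harmonics

Let $\sigma$ be the uniform probability measure on $S^{d-1}$, and put $w(u,u')=\sqrt d\langle u,u'\rangle$. Let $q_k$ be the orthonormal polynomials for the law of $w$ under $\sigma\otimes\sigma$. Each moment of this law differs from the Gaussian moment by $O(1/d)$. So the coefficients of $q_k$ differ from those of $h_k$ by $O_k(1/d)$.

The space of spherical harmonics of degree $k$ has dimension $D_k=(1+O(1/d))\,d^k/k!$. Put $\lambda_k=D_k^{-1/2}$. Let $\psi_k(u)\in\mathbb R^{D_k}$ be the vector of values of a real orthonormal basis of this space, multiplied by $D_k^{-1/4}$. The addition formula and orthogonality give
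$$\langle\psi_k(u),\psi_k(u')\rangle=q_k(w(u,u')),\qquad|\psi_k|^2=\lambda_k^{-1},\qquad\int\psi_k\psi_l^T\,d\sigma=\mathbf 1_{k=l}\lambda_kI.\tag{2.3}$$
We use three more standard facts, where $\nabla$ is the spherical gradient:

- $\operatorname{Var}_\sigma\varphi\le(d-1)^{-1}\int|\nabla\varphi|^2d\sigma$.
- $\int|\nabla\varphi|^2d\sigma=k(k+d-2)\int\varphi^2d\sigma$ for harmonics of degree $k$.
- $\|\varphi\|_{L^4(\sigma)}\le C_k\|\varphi\|_{L^2(\sigma)}$ for polynomials of degree at most $k$, by hypercontractivity [MW].

For a probability measure $\mu$ on $S^{d-1}$, put
$$\beta=\Big|\iint w^{4L}d\mu\,d\mu-\mathbb EZ^{4L}\Big|,\qquad\varepsilon=\sqrt\beta+d^{-1/2}+N^{-1/2}.$$
Sections 3–5 prove the following extension of Theorem 1.

**Theorem 5.** *For $1\le k\le L$, let $S_k$ be a symmetric $D_k\times D_k$ matrix with $\|S_k\|\le K$. Let $M$ be the kernel matrix of $\sum_{k=1}^L\langle\psi_k(u),S_k\psi_k(u')\rangle$, with samples from $\mu$. Counting eigenvalues with multiplicity, put*
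$$\nu_S=\sum_{k=1}^L\frac1{D_k}\sum_{\theta\in\operatorname{spec}S_k}\theta^2\,\delta_{\theta\sqrt{N/D_k}} .$$
*Then $|\mathbb Es_M(z)-m_{\nu_S}(z)|\le C\varepsilon$ for $z\in\mathcal K$, with $C=C(L,K,\mathcal K)$.*

The left side is at most $2/\eta$. We may therefore assume that $\varepsilon$ is small, and in particular that $d$ is large in terms of $L$.

## 3. What one moment controls

Put $\omega=\mu-\sigma$. For a real random vector or tensor $v$, define
$$[v]=\sup_{|B|=1}\mathbb E\langle B,v\rangle^2 .$$
This is the norm of the second-moment matrix of $v$. Hence $[v_1\otimes v_2]=[v_1][v_2]$ when $v_1,v_2$ are independent.

A *feature vector* $y=(y_1,\dots,y_L)$ is of one of two types:

- *data type*: $y_k=\psi_k(u)$ with $u\sim\mu$;
- *Gaussian type*: the $y_k\sim N(0,\lambda_kI_{D_k})$ are independent.

**Lemma 6.** *For $1\le k,l\le L$, put*
$$\Delta_{kl}=\int\psi_k\psi_l^T\,d\omega,\qquad T_{kl}=\int\psi_k\otimes\psi_l\otimes\psi_k\otimes\psi_l\,d\omega .$$
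*Then*
$$\|\Delta_{kk}\|_2\le C\varepsilon,\qquad\|\Delta_{kl}\|_2^2\le C\varepsilon,\qquad|T_{kl}|\le C\varepsilon.\tag{3.1}$$
*Feature vectors of both types satisfy*
$$[y_k\otimes y_l]\le\mathbf 1_{k=l}+C\varepsilon,\qquad|\mathbb Ey_k^{\otimes4}|\le C,\qquad\mathbb E|y_k|^4\le CD_k.\tag{3.2}$$

*Proof.* For $j\ge1$, put $\beta_j=|\int\psi_j\,d\mu|^2\ge0$. For a polynomial $\varphi=\sum_j\hat\varphi_jq_j$, (2.3) gives
$$\iint\varphi(w)\,d\omega\,d\omega=\sum_{j\ge1}\hat\varphi_j\beta_j=\iint\varphi(w)\,d\mu\,d\mu-\iint\varphi(w)\,d\sigma\,d\sigma.\tag{3.3}$$
Take $\varphi=x^{4L}$. Its odd coefficients vanish. For even $j\le4L$, we have $\hat\varphi_j=\mathbb EZ^{4L}h_j(Z)+O(1/d)\ge c>0$. Thus $\beta_j\le C\varepsilon^2$ for even $j$ with $2\le j\le4L$. It follows that (3.3) is $O(\varepsilon^2)$ for every even polynomial of degree at most $4L$ with bounded coefficients.

Taking $\varphi=q_k^2q_l^2$ gives $|T_{kl}|\le C\varepsilon$. Taking $\varphi=q_j^2$ gives
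$$\|C_j-\lambda_jI\|_2\le C\varepsilon,\qquad\text{where } C_j=\int\psi_j\psi_j^T\,d\mu,\quad1\le j\le2L.$$
This proves the first bound in (3.1). Since $\lambda_j\le Cd^{-1/2}$, it also gives
$$\beta_j\le\|C_j\|\le C\varepsilon\qquad(1\le j\le2L).\tag{3.4}$$

For any vector-valued function $\Psi$, the operator on $L^2(\mu)$ with kernel $\langle\Psi(u),\Psi(u')\rangle$ has norm $[\Psi(u)]$. So the operator with kernel $q_j(w)$ has norm $O(\varepsilon)$ for $1\le j\le2L$. Now
$$q_kq_l=\mathbf 1_{k=l}+\sum_{j=1}^{2L}O(1)\,q_j ,$$
and $(q_kq_l)(w)$ is the kernel associated with $\Psi=\psi_k\otimes\psi_l$. This proves the first bound in (3.2) for the data type. For $k\ne l$, it also gives $\|\Delta_{kl}\|_2^2=\iint q_kq_l\,d\mu\,d\mu\le C\varepsilon$.

Finally, $|\mathbb Ey_k^{\otimes4}|^2=\iint q_k^4\,d\mu\,d\mu\le C$ and $|y_k|^4=D_k$. For the Gaussian type, Wick's formula gives $[y_k\otimes y_l]\le\mathbf 1_{k=l}+2\lambda_k\lambda_l$, $\mathbb E\langle y_k,y_k'\rangle^4\le9$ and $\mathbb E|y_k|^4\le3D_k$. ∎

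The matrix $C_k$ may still have a few eigenvalues much larger than $\lambda_k$. The next lemma removes them.

**Lemma 7.** *Let $P_k$ be the spectral projection of $C_k$ onto $[0,2\lambda_k]$. For independent feature vectors $y,y'$ of the same type,*
$$\mathbb E\langle y_k,(S_k-P_kS_kP_k)y_k'\rangle^2\le C\varepsilon^2 .$$

*Proof.* Drop the index $k$, and put $P^\perp=I-P$. Let $R$ be the second-moment matrix of $y_k$. It equals $C_k$ or $\lambda I$, so it commutes with $P$.

An eigenvalue $x>2\lambda$ of $C_k$ satisfies $\lambda\le x\le2(x-\lambda)$. Hence in both cases $\|RP^\perp\|_2\le2\|\Delta_{kk}\|_2\le C\varepsilon$. Also $\|RP\|\le2\lambda$ and $\lambda\operatorname{tr}(RP^\perp)\le\|RP^\perp\|_2^2$.

The expectation in the lemma equals $\|R^{1/2}(S-PSP)R^{1/2}\|_2^2$. Write $S-PSP=P^\perp SP^\perp+PSP^\perp+P^\perp SP$. The expectation is then at most
$$K^2\|RP^\perp\|_2^2+2K^2\|RP\|\operatorname{tr}(RP^\perp)\le C\varepsilon^2.\qquad∎$$

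## 4. Concentration of quadratic forms

In this section assume $S_k=P_kS_kP_k$. Let $y^1,\dots,y^n$, with $n\le N$, be independent feature vectors, each of either type. Put $v_k^j=S_ky_k^j$. By Lemma 6 and the definition of $P_k$,
$$[v_k^j]\le C\lambda_k,\qquad[v_k^j\otimes v_l^j]\le C(\mathbf 1_{k=l}+\varepsilon),\qquad|\mathbb E(v_k^j)^{\otimes4}|\le C,\qquad\mathbb E|v_k^j|^4\le CD_k.\tag{4.1}$$
Let $V_k$ be the $D_k\times n$ matrix with columns $v_k^j/\sqrt N$.

**Proposition 8.** *Let $G$ be a complex $n\times n$ matrix depending measurably on $y^1,\dots,y^n$, with $\|G\|\le1$. Fix $1\le k,l\le L$, and put*
$$Q(y)=y_k^TV_kGV_l^Ty_l,\qquad Q_\sigma=\int Q(\psi(u))\,d\sigma(u).$$
*For a further independent feature vector $y$ of either type,*
$$\mathbb E\,|\mathbb E_yQ(y)-Q_\sigma|^2\le C\varepsilon^2,\qquad\mathbb E\,|Q(y)-Q_\sigma|^2\le C\varepsilon .$$

*Proof.* Transposing $G$ if necessary, assume $k\le l$. Put
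$$\phi_k^j(u)=\langle\psi_k(u),v_k^j\rangle,\qquad a_k(u)=V_k^T\psi_k(u)=N^{-1/2}(\phi_k^j(u))_{j\le n}.$$
On the sphere, $Q=a_k^TGa_l$.

For $i\ne j$, (4.1) gives $\mathbb E\langle v_k^i,v_k^j\rangle^2\le C\lambda_k^2D_k=C$. Therefore
$$\mathbb E\|V_k\|_4^4\le C(1+D_k/N),\qquad\mathbb E\|V_k\|_2^4\le CD_k.\tag{4.2}$$
Also, by Cauchy–Schwarz,
$$\mathbb E\int(\phi_k^j)^4\,d(\mu+\sigma)=\Big\langle\mathbb E(v_k^j)^{\otimes4},\int\psi_k^{\otimes4}\,d(\mu+\sigma)\Big\rangle\le C.\tag{4.3}$$
In particular $\mathbb E\int|a_k|^4d\sigma\le C$ and $\mathbb E|Q_\sigma|^2\le C$.

**Step 1: the Gaussian type.** Here $\mathbb E_yQ=Q_\sigma$ by (2.3), and
$$\operatorname{Var}_yQ\le2\lambda_k\lambda_l\|V_kGV_l^T\|_2^2\le2\lambda_k\lambda_l\|V_k\|_4^2\|V_l\|_4^2 .$$
By (4.2), this has expectation $O(1/d+1/N)$. The remaining steps concern the data type.

**Step 2: the mean.** We have $\int Q\,d\omega=\operatorname{tr}(G^TR)$ with $R=V_k^T\Delta_{kl}V_l$. The rank of $R$ is at most $\min(N,D_k)$. Applying (4.1) separately to its off-diagonal and diagonal entries gives
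$$\mathbb E\|R\|_2^2\le C\Big(\lambda_k\lambda_l+\frac{\mathbf 1_{k=l}+\varepsilon}N\Big)\|\Delta_{kl}\|_2^2 .$$
Since $\|R\|_1^2\le\operatorname{rank}(R)\|R\|_2^2$, it follows that
$$\mathbb E\Big|\int Q\,d\omega\Big|^2\le C\Big(\frac{\lambda_l}{\lambda_k}+\mathbf 1_{k=l}+\varepsilon\Big)\|\Delta_{kl}\|_2^2\le C\varepsilon^2.\tag{4.4}$$
The last inequality uses (3.1), together with $\lambda_l/\lambda_k\le Cd^{-1/2}$ when $k<l$. This proves the first assertion.

**Step 3: the variance under $\sigma$.** Put $\Gamma_k(u)=N^{-1}\sum_j\nabla\phi_k^j(\nabla\phi_k^j)^T$. Then
$$|\nabla Q|^2\le2\|\Gamma_k\|\,|a_l|^2+2\|\Gamma_l\|\,|a_k|^2 .$$
Let $e$ be a unit tangent vector at $u$. By rotation invariance, $|\partial_e\psi_k(u)|^2$ does not depend on $(u,e)$. Summing over a tangent basis and integrating gives $\lambda_k|\partial_e\psi_k|^2=k(k+d-2)/(d-1)\le C$. By (4.1), $\mathbb E(\partial_e\phi_k^j)^2\le C$. Hence $\|\mathbb E\Gamma_k(u)\|_2^2\le Cd$.

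Each coordinate of $\nabla\phi_k^j$ is a polynomial of degree at most $k+1$. Minkowski's inequality and hypercontractivity give
$$\int|\nabla\phi_k^j|^4d\sigma\le C\Big(\int|\nabla\phi_k^j|^2d\sigma\Big)^2\le Cd^2\lambda_k^2|v_k^j|^4 .$$
The summands of $\Gamma_k$ are independent, so
$$\mathbb E\int\|\Gamma_k\|_2^2\,d\sigma\le C(d+d^2/N)\le Cd^2\varepsilon^2 .$$
The Poincaré and Cauchy–Schwarz inequalities now yield
$$\mathbb E\int|Q-Q_\sigma|^2\,d\sigma\le C\varepsilon.\tag{4.5}$$

**Step 4: transfer to $\mu$.** We have
$$\int|Q-Q_\sigma|^2d\mu=\int|Q-Q_\sigma|^2d\sigma+\int|Q|^2d\omega-2\operatorname{Re}\Big(\overline{Q_\sigma}\int Q\,d\omega\Big).$$
By (4.4) and (4.5), it remains to prove $\mathbb E|\int|Q|^2d\omega|\le C\varepsilon$. Write $T=T_{kl}$. There are three cases.

*Case $D_k\le D_l\le N$.* Here
$$\Big|\int|Q|^2d\omega\Big|\le|T|\,\|V_kGV_l^T\|_2^2\le|T|\,\|V_k\|_4^2\|V_l\|_4^2 .$$
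Apply (3.1) and (4.2).

*Case $D_k\le N<D_l$.* Let $H_j$ be the columns of $H=V_kG$, and put $T^{ij}=\int\psi_k\psi_k^T\phi_l^i\phi_l^j\,d\omega$. Then
$$\Big|\int|Q|^2d\omega\Big|=\frac1N\Big|\sum_{i,j}H_i^TT^{ij}\overline{H_j}\Big|\le\frac{\|V_k\|_2^2}N\Big(\sum_{i,j}\|T^{ij}\|_2^2\Big)^{1/2}.$$
The matrix $T^{ij}$ is a contraction of $T$ with $v_l^i\otimes v_l^j$. By (4.1), $\mathbb E\|T^{ij}\|_2^2$ is at most $C\lambda_l^2\varepsilon^2\le C\varepsilon^2/N$ for $i\ne j$, and at most $C\varepsilon^2$ for $i=j$. The sum therefore has expectation at most $CN\varepsilon^2$. Since $\mathbb E\|V_k\|_2^4\le CN$, Cauchy–Schwarz finishes this case.

*Case $N<D_k\le D_l$.* Expand
$$\int|Q|^2d\omega=\frac1{N^2}\sum_{\mathbf j}G_{j_1j_2}\overline{G_{j_3j_4}}\;t_{\mathbf j},\qquad t_{\mathbf j}=\langle T,v_k^{j_1}\otimes v_l^{j_2}\otimes v_k^{j_3}\otimes v_l^{j_4}\rangle .$$
First consider tuples in which $e$ values occur exactly once and all other values occur exactly twice, where $e\in\{0,2,4\}$. There are $O(N^{2+e/2})$ such tuples. Group the tensor factors with equal indices. Independence, (4.1) and $\lambda_k,\lambda_l\le N^{-1/2}$ give $\mathbb Et_{\mathbf j}^2\le C\varepsilon^2N^{-e/2}$. Thus $\sum\mathbb Et_{\mathbf j}^2\le CN^2\varepsilon^2$ over these tuples. Their total contribution is at most $N^{-2}\|G\|_2^2(\sum t_{\mathbf j}^2)^{1/2}$. As $\|G\|_2^2\le N$, this has expectation $O(\varepsilon)$.

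In each remaining tuple, some value occurs at least three times. Put $\Phi_j=|\phi_k^j|+|\phi_l^j|$. Before integration in $u$, these tuples contribute at most
$$\frac C{N^2}\sum_j\Phi_j^3\sum_i(|G_{ij}|+|G_{ji}|)\Phi_i\le\frac C{N^2}\sum_j\Phi_j^3\Big(\sum_i\Phi_i^2\Big)^{1/2}\le\frac C{\sqrt N}\cdot\frac1N\sum_j\Phi_j^4 .$$
By (4.3), the expected integral against $\mu+\sigma$ is $O(N^{-1/2})$. ∎

## 5. Proofs of Theorems 5 and 1

Let $M^g$ be the kernel matrix of $\sum_k\langle y_k,S_ky_k'\rangle$, with feature vectors of Gaussian type.

### 5.1 Replacement

We claim that
$$|\mathbb Es_M-\mathbb Es_{M^g}|\le C\varepsilon.\tag{5.1}$$
By Lemma 7 and (K1), we may replace $S_k$ by $P_kS_kP_k$ in both matrices. Now change the $N$ feature vectors from data type to Gaussian type, one at a time.

At a given step, let $H$ be the current matrix and $y$ the feature vector being changed. Let $H_0$ be the minor obtained by deleting its row and column. In the notation of Section 4, the deleted row is $a=\sum_kV_k^Ty_k$. Put $\mathcal Q(y)=a^T(H_0-z)^{-1}a$, which has nonnegative imaginary part. With principal logarithms,
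$$\operatorname{tr}\log(z-H)-\operatorname{tr}\log(z-H_0)=\log(z+\mathcal Q(y)).$$
Indeed, the exponentials of the two sides agree by the Schur complement formula. Both sides are analytic in $\mathbb H$, and their difference tends to zero as $z\to i\infty$.

Let $\mathcal Q_\sigma=\int\mathcal Q(\psi(u))\,d\sigma(u)$. Taylor's formula in the convex set $\{\operatorname{Im}\ge\eta\}$ gives
$$\big|\mathbb E_y\log(z+\mathcal Q)-\log(z+\mathcal Q_\sigma)\big|\le\frac{|\mathbb E_y\mathcal Q-\mathcal Q_\sigma|}\eta+\frac{\mathbb E_y|\mathcal Q-\mathcal Q_\sigma|^2}{2\eta^2}.$$
Apply Proposition 8 with $G=\eta(H_0-z)^{-1}$ and sum over $k,l$. The right side has expectation $O(\varepsilon)$ for either type of $y$. Neither $H_0$ nor $\mathcal Q_\sigma$ depends on that type. Summing over the $N$ steps gives
$$\Big|\frac1N\mathbb E\operatorname{tr}\log(z-M)-\frac1N\mathbb E\operatorname{tr}\log(z-M^g)\Big|\le C\varepsilon,$$
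uniformly on compact subsets of $\mathbb H$. Cauchy's estimate for the derivative in $z$ gives (5.1).

### 5.2 The Gaussian model

We follow the classical argument of [SB], with bounds that are uniform in the dimensions. Return to the original matrices $S_k$ and diagonalize them. Then $M^g$ is distributed as the off-diagonal part of
$$B=\sum_\alpha t_\alpha\,(x_\alpha x_\alpha^T-I/N).$$
Here the $x_\alpha\sim N(0,I_N/N)$ are independent, and $t_\alpha$ runs over the numbers $\theta\sqrt{N/D_k}$ with $\theta\in\operatorname{spec}S_k$. Thus $\nu_S=N^{-1}\sum t_\alpha^2\delta_{t_\alpha}$ and $\sum t_\alpha^2\le CN$.

Since $\mathbb EB_{ii}^2\le C/N$, we have $|\mathbb Es_{M^g}-\mathbb Es_B|\le CN^{-1/2}$. Put $s=\mathbb Es_B$. Since $\mathbb E\operatorname{tr}B^2\le CN$, Jensen's inequality gives $\operatorname{Im}s\ge c$. Also $|s|^2\le\operatorname{Im}s/\eta$. Hence, for every real $t$,
$$|1+ts|\ge|s|\,|\operatorname{Im}(1/s)|\ge\eta|s|\ge c .$$

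Put $G_\alpha=(B-t_\alpha x_\alpha x_\alpha^T-z)^{-1}$, which is independent of $x_\alpha$, and put $Q_\alpha=x_\alpha^TG_\alpha x_\alpha$. The Sherman–Morrison formula gives
$$1+zs_B=\frac1N\sum_\alpha t_\alpha(Q_\alpha-s_B)-\frac1N\sum_\alpha t_\alpha^2\frac{Q_\alpha^2}{1+t_\alpha Q_\alpha}.\tag{5.2}$$
The rank inequality and the resolvent identity give
$$|N^{-1}\operatorname{tr}G_\alpha-s_B|\le\frac CN\min(1,|t_\alpha||x_\alpha|^2).$$
So the first term on the right of (5.2) has expectation $O(N^{-2}\sum t_\alpha^2)=O(1/N)$.

The conditional variance of $Q_\alpha$ given $G_\alpha$ is $O(1/N)$. The proof of (K3) also applies to $B$. Hence $\mathbb E|Q_\alpha-s|^2\le C/N$. Moreover $|Q_\alpha|^2\le|x_\alpha|^2\operatorname{Im}Q_\alpha/\eta$, which implies $|Q_\alpha/(1+tQ_\alpha)|\le|x_\alpha|^2/\eta$ for real $t$. Therefore
$$\frac{Q_\alpha^2}{1+tQ_\alpha}-\frac{s^2}{1+ts}=\frac{Q_\alpha-s}{1+ts}\Big(s+\frac{Q_\alpha}{1+tQ_\alpha}\Big)$$
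has expectation $O(N^{-1/2})$, uniformly in $t$. Taking expectations in (5.2) gives
$$1+zs+s\int\frac s{1+ts}\,\nu_S(dt)=O(N^{-1/2}).$$
By (2.1), $|s-m_{\nu_S}|\le CN^{-1/2}$. Together with (5.1), this proves Theorem 5. ∎

### 5.3 Proof of Theorem 1

Let $\mu$ be the law of $X/\sqrt d$. We may assume $\beta\le1$. Then $\|h_k(w)-q_k(w)\|_{L^2(\mu\otimes\mu)}=O(1/d)$ for $k\le L$. By (K1), we may replace $f$ by $\sum_{k=1}^Lc_kq_k$.

Apply Theorem 5 with $S_k=c_kI$. The atoms of $\nu_S$ are those of $\nu_{N,d}$, with their locations multiplied by $1+O(1/d)$. By (2.2), this changes the solution of (1.1) by $O(1/d)$. Finally, apply (K3). ∎

**The power of $\beta$ is optimal.** Fix a small $\theta>0$. Take $u=(\sqrt\theta\,d^{-1/4},\sqrt{1-\theta d^{-1/2}}\,u_0)$ with $u_0$ uniform on $S^{d-2}$. Then $w=\theta+(1+o(1))\sqrt{d-1}\langle u_0,u_0'\rangle$, so $\beta=O(\theta^2)+o(1)$. Let $f(x)=x^2+x$ and $1\ll N\ll d$. Theorem 1, applied to $u_0$, gives a semicircle limit of variance $2+(1+2\theta)^2$. In contrast, $\nu_{N,d}\to3\delta_0$. The error is therefore of order $\theta$.

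## 6. General nonlinearities and general $\Sigma$

Assume (S). Call a sequence of laws $\mu$ on $S^{d-1}$ an *asymptotic design* if $\beta\to0$ for every fixed $L$. Put $W^*(u,u')=\sqrt d\langle u,\Sigma u'\rangle$.

**Lemma 9.** *Let $\mu$ be an asymptotic design. Under $\mu\otimes\mu$, all moments of $W^*$ converge to those of $Z$. For every polynomial $f$, the ESD of the kernel matrix of $f(W^*)$ converges in probability to $\rho_{\nu_f}$.*

*Proof.* Put $e_j(u)=d^{j/4}u^{\otimes j}$. Call a sequence of kernels *tame* if it has the form $\sum_{j=0}^J\langle e_j(u),R_je_j(u')\rangle$ with $J$ and $\|R_j\|$ bounded. Tame kernels form an algebra containing $W^*$.

By (3.3) and (3.4), $|\int e_j\,d\omega|^2=\iint w^j\,d\omega\,d\omega\to0$. Also $|\int e_j\,d\sigma|\le C$. So for every tame $F$,
$$\iint F\,d\mu\,d\mu-\iint F\,d\sigma\,d\sigma\to0.\tag{6.1}$$
Under $\sigma\otimes\sigma$, the variable $W^*$ is distributed as $|\Sigma u|\sqrt d\,u_1'$. The bounded variable $|\Sigma u|^2$ has mean $\operatorname{tr}\Sigma^2/d\to1$ and variance $O(1/d)$. Together with (6.1), this proves the first assertion.

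Let $b_k$ be the coefficient of $q_k$ in the expansion of $x^k$, so that $b_k\to\sqrt{k!}$. Put
$$J_k=\frac1{\lambda_k\sqrt{b_k}}\int e_k\psi_k^T\,d\sigma .$$
By (2.3), $J_k^Te_k(u)=\sqrt{b_k}\,\psi_k(u)$, and hence $J_k^TJ_k=I$. Define
$$\Sigma_k=J_k^T\Sigma^{\otimes k}J_k,\qquad F_k(u,u')=\langle\psi_k(u),\Sigma_k\psi_k(u')\rangle .$$
The kernel $F_k$ is tame.

The range of $J_k$ lies in the space of symmetric tensors, which has dimension $(1+o(1))D_k$. The eigenvalues of $\Sigma^{\otimes k}$ on that space are the products of eigenvalues of $\Sigma$ over multisets of size $k$. By interlacing, the ESD of $\Sigma_k$ converges to the law of $\Theta_k$. In particular $\lambda_k^2\|\Sigma_k\|_2^2\to1$.

Directly from the definitions,
$$\iint F_k^2\,d\sigma\,d\sigma=\lambda_k^2\|\Sigma_k\|_2^2,\qquad\iint(W^*)^kF_k\,d\sigma\,d\sigma=b_k\lambda_k^2\|\Sigma_k\|_2^2 .$$
Lower powers of $W^*$ are orthogonal to $F_k$, and the leading coefficient of $h_k$ is $1/\sqrt{k!}$. Therefore
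$$\iint(h_k(W^*)-F_k)^2\,d\sigma\,d\sigma\to1-2+1=0 .$$
By (6.1), the same holds under $\mu\otimes\mu$.

Now apply (K1) and Theorem 5 with $S_k=c_k\Sigma_k$. The measure $\nu_S$ has bounded mass and converges vaguely to $\nu_f$; the terms with $\kappa_k=\infty$ escape to infinity. Conclude by (2.2). ∎

**Lemma 10.** *Let $u=u(\zeta)$ be a function of the sample whose law is an asymptotic design. Let $W(\zeta,\zeta')$ be symmetric, with $W-W^*(u,u')\to0$ in probability. Suppose there are events $\mathcal E$ with $\mathbb P(\mathcal E)\to1$ such that $|W|^{2r}\mathbf 1_{\mathcal E}(\zeta)\mathbf 1_{\mathcal E}(\zeta')$ is uniformly integrable. Then, for $f$ of growth $r$, the ESD of the kernel matrix of $f(W)$ converges in probability to $\rho_{\nu_f}$.*

*Proof.* Let $f_L=\sum_{k\le L}c_kh_k$. By Lemma 9, $(W,W^*)\Rightarrow(Z,Z)$. The continuous mapping theorem and uniform integrability give
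$$\mathbb E\big[(f(W)-f_L(W^*))^2\,\mathbf 1_{\mathcal E}(\zeta)\mathbf 1_{\mathcal E}(\zeta')\big]\to\sum_{k>L}c_k^2 .$$
Apply (K1), (K2) and Lemma 9, and then let $L\to\infty$. Since $\nu_{f_L}\to\nu_f$ in total variation, (2.2) completes the proof. ∎

**Proof of Theorem 2(a).** Choose $\tau_d\to0$ so that $\mathcal E=\{\,||X|^2/d-1|\le\tau_d\}$ has probability tending to one. On $\mathcal E$, put $u=X/|X|$. Off $\mathcal E$, draw $u$ independently from the conditional law of $X/|X|$ given $\mathcal E$. Then
$$\mathbb E\,w(u,u')^{4L}\le\mathbb P(\mathcal E)^{-2}(1-\tau_d)^{-4L}\,\mathbb E\big(\langle X,X'\rangle/\sqrt d\big)^{4L}\le\mathbb EZ^{4L}+o(1).$$
The matching lower bound holds because (3.3) is nonnegative for $\varphi=x^{4L}$. So the law of $u$ is an asymptotic design.

When both samples lie in $\mathcal E$, the argument of $f$ is $W^*$ in $\widetilde A$ and $(1+O(\tau_d))W^*$ in $A$. All moments of $W^*$ are bounded, so Lemma 10 applies to both matrices. The convention for $X_i=0$ is immaterial by (K2). ∎

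**Proof of Theorem 2(b).** Let $k_0$ be the least $k\ge1$ with $\kappa_k<\infty$. Let $f=\mathbf 1_J$ for a bounded interval $J$. By Cauchy–Schwarz, $c_k^2\le C_k|J|\,\mathbb P(Z\in J)$. Lower semicontinuity of the second moment gives
$$\liminf\mathbb P\Big(\frac{\langle X,X'\rangle}{\sqrt d}\in J\Big)=\liminf\frac{\mathbb E\operatorname{tr}A^2}N\ge\sum_{k\ge k_0}c_k^2\ge(1-C|J|)\,\mathbb P(Z\in J).$$
Subdividing $J$ into short intervals removes the factor $1-C|J|$. The resulting inequality extends to all open sets, and the portmanteau theorem applies. ∎

**Proof of Corollary 3.** Chen [Che] proved that isotropic log-concave vectors have $C_P=d^{o(1)}$. It remains to verify (1.3). For the central limit theorem in the log-concave case, see also [JLV, Liu]. We give a direct argument using the Stein kernels of [CFP].

First, $\operatorname{Var}|X|^2\le4C_Pd$, so $|X|^2/d\to1$ in probability. Put $W=\langle X,X'\rangle/\sqrt d$. The Poincaré inequality implies $\|\varphi-\mathbb E\varphi\|_{L^p}\le C_p\sqrt{C_P}$ for 1-Lipschitz $\varphi$ [GM]. Hence each moment of $W$ is at most $d^{o(1)}$.

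For polynomials $\varphi$, we have $|\mathbb EX_a\varphi(X)|\le\sqrt{C_P}\,\|\nabla\varphi\|_{L^2}$. By the Riesz representation theorem, there is a matrix field $\tau(X)$ such that
$$\mathbb E[X\varphi(X)]=\mathbb E[\tau(X)\nabla\varphi(X)],\qquad\mathbb E\|\tau\|_2^2\le C_Pd .$$
Taking linear $\varphi$ gives $\mathbb E\tau=I$. The Poincaré inequality in $X'$ gives $\mathbb E(\langle X',\tau X'\rangle-\operatorname{tr}\tau)^2\le4C_P^2d$. Thus, for $m\ge1$,
$$\mathbb EW^{m+1}=m\,\mathbb E\Big[W^{m-1}\frac{\langle X',\tau X'\rangle}d\Big]=m\,\mathbb E\Big[g(X)\frac{\operatorname{tr}\tau}d\Big]+o(1),\qquad g(X)=\mathbb E[W^{m-1}\mid X].$$
If $m=1$, then $g$ is constant. If $m\ge2$, Bessel's inequality gives $|\nabla g|^2\le m^2d^{-1}\mathbb E[W^{2m-4}\mid X]$, so $\operatorname{Var}g\le d^{-1+o(1)}$. The variable $\operatorname{tr}\tau/d$ has mean one and second moment at most $C_P$. Therefore $\mathbb EW^{m+1}=m\,\mathbb EW^{m-1}+o(1)$, and (1.3) follows by induction. ∎

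## 7. Independent coordinates: proof of Theorem 4

Let $U,V\in\mathbb R^d$ be independent, each with i.i.d. centered coordinates. For $p\ge2$,
$$\|\langle U,\Sigma V\rangle\|_{L^p}\le C\big(\sqrt d\,\|U_1\|_{L^2}\|V_1\|_{L^2}+d^{1/p}\|U_1\|_{L^p}\|V_1\|_{L^p}\big).\tag{7.1}$$
To see this, apply Rosenthal's inequality conditionally on $V$. It bounds the $p$-th moment by
$$C\|U_1\|_{L^2}^p\,\mathbb E|\Sigma V|^p+C\|U_1\|_{L^p}^p\sum_a\mathbb E|(\Sigma V)_a|^p .$$
Two more applications give $\mathbb E|V|^p\le C(d^{p/2}\|V_1\|_{L^2}^p+d\|V_1\|_{L^p}^p)$ and $\mathbb E|(\Sigma V)_a|^p\le C\|V_1\|_{L^p}^p$. This proves (7.1).

We write $\xi_1,\dots,\xi_d$ for the coordinates of $X$.

### Proof of (a)

Let $W=\langle X,\Sigma X'\rangle/\sqrt d$, and let $\widetilde W$ be its normalized version. We check the hypotheses of Lemma 10.

*The design.* Let $Y_a$ be $\xi_a\mathbf 1_{|\xi_a|\le\log d}$, standardized to have mean zero and variance one. The cumulant of order $j\ge3$ of $\langle Y,Y'\rangle/\sqrt d$ is $O(d^{1-j/2}\log^{2j}d)$, and $\operatorname{Var}(|Y|^2/d)\to0$. So $Y$ satisfies (1.3). Construct $u$ from $Y$ as in the proof of Theorem 2(a).

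Since $\mathbb E(\xi_1-Y_1)^2\to0$, we have $W-\langle Y,\Sigma Y'\rangle/\sqrt d\to0$ in $L^2$. Also $|X|^2/d\to1$ by the law of large numbers. Thus $W-W^*$ and $\widetilde W-W^*$ tend to zero in probability.

*Uniform integrability.* Put $b=d^{1/p_*}$ and
$$\mathcal E=\{\max_a|\xi_a|\le b,\ \ d/2\le|X|^2\le2d\}.$$
The moment assumption gives $\mathbb P(\mathcal E)\to1$. Since $p_*\ge2$, it also gives $\theta:=\mathbb E\xi\mathbf 1_{|\xi|\le b}=O(b^{1-p_*})=O(d^{-1/2})$.

Let $\widehat X_a=\xi_a\mathbf 1_{|\xi_a|\le b}-\theta$ and $\widehat W=\langle\widehat X,\Sigma\widehat X'\rangle/\sqrt d$. When both samples lie in $\mathcal E$, we have $|W|\le|\widehat W|+C$ and $|\widetilde W|\le2|W|$. So it suffices to show that $|\widehat W|^{2r}$ is uniformly integrable.

Fix $t>0$. Write $\widehat X=U+V$, where $U_a$ is the centered version of $\xi_a\mathbf 1_{|\xi_a|\le t}$. This splits $\widehat W$ into four terms. By (7.1), the term $\langle U,\Sigma U'\rangle/\sqrt d$ is bounded in every $L^p$. If $r>1$, dominated convergence gives
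$$\mathbb E|\xi|^{2r}\mathbf 1_{|\xi|\le b}=o(b^{2r-p_*})=o(d^{(r-1)/2}).$$
By (7.1), each of the other three terms then has $L^{2r}$ norm at most $C\|\xi\mathbf 1_{|\xi|>t}\|_{L^2}+o(1)$. The same bound holds for $r=1$, when the two terms in (7.1) coincide. Letting $t\to\infty$ proves uniform integrability. ∎

### Proof of (b)

Choose $q$ with $p<q<p_*$. Then $2<q<\min(4,2r)$. For $n\ge0$, put $P_n=\mathbb P(2^n\le|\xi|<2^{n+1})$. The sequence $2^{qn}P_n$ is unbounded, while $4^nP_n\to0$.

*Choice of scales.* Given $n_0$ with $P_{n_0}>0$, let $n$ maximize $2^{e(m)}P_m$ over $m\ge0$, where $e(m)=\min(qm,\,qn_0+2(m-n_0))$. The increments of $e$ lie in $[2,q]$. Hence
$$P_m\le2^{q(n-m)}P_n\quad(m\le n),\qquad P_m\le4^{n-m}P_n\quad(m\ge n),\tag{7.2}$$
and $2^{qn}P_n\ge2^{qn_0}P_{n_0}$. So there are infinitely many $n$ satisfying (7.2) and $2^{qn}P_n\ge1$.

Along these $n$, put $b=2^n$ and $N=d=\lfloor1/P_n\rfloor$. Then $d\le b^q$ and $b^2=o(d)$. Summing (7.2) gives
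$$\mathbb P(|\xi|\ge b)\le\frac Cd,\qquad|\mathbb E\xi\mathbf 1_{|\xi|<2b}|\le\frac{Cb}d\le\frac C{\sqrt d},\qquad\mathbb E|\xi|^{2r}\mathbf 1_{|\xi|<2b}\le\frac{Cb^{2r}}d.\tag{7.3}$$
Put $R=b^{2r}d^{-(r+1)/2}$. Since $q<p_*$, we have $R\ge d^{2r/q-(r+1)/2}\to\infty$.

*An upper bound.* Call a sample *good* if all its coordinates have modulus below $2b$ and its squared norm lies in $[d/2,2d]$. Let $H$ be the principal submatrix of $A$, or of $\widetilde A$, on the good samples. Center the truncated coordinates as in part (a), and apply (7.1) and (7.3). This gives
$$\mathbb E\|H\|_2^2\le CN(1+b^{4r}d^{-r-1})\le CNR^2.\tag{7.4}$$

*A lower bound.* Say that $\{i,j\}$ is *linked through coordinate $a$* if:

1. $|(X_i)_a|$ and $|(X_j)_a|$ lie in $[b,2b)$;
2. all other coordinates of $X_i$ and $X_j$, and the $a$-th coordinates of all other samples, have modulus below $b$;
3. both samples are good, and $|\langle X_i,X_j\rangle|\ge b^2/2$.

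Condition 1 has probability $P_n^2\ge c/d^2$. Given condition 1, condition 2 has probability at least $c$, by (7.3). Given condition 1, the requirements on the norms and the inner product fail with probability $o(1)$. For the norms, this follows from the law of large numbers and $b^2=o(d)$. For the inner product, it follows from Chebyshev's inequality and $d=o(b^4)$.

So a given pair is linked through a given coordinate with probability at least $c/d^2$. A pair is linked through at most one coordinate. The expected number of linked pairs is therefore at least $cN$.

Distinct linked pairs are disjoint, and each gives an entry $H_{ij}\ge cR$. Testing $H$ against the adjacency matrix of this matching gives
$$\mathbb E\|H\|_1\ge c_*NR$$
for some constant $c_*>0$.

*Conclusion.* Let $n_*$ be the number of eigenvalues of $H$ with modulus at least $c_*R/2$. By Cauchy–Schwarz and (7.4),
$$c_*NR\le\tfrac12c_*NR+(\mathbb En_*)^{1/2}(CNR^2)^{1/2}.$$
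Hence $\mathbb En_*\ge cN$. By interlacing, the full matrix has at least $n_*$ such eigenvalues. Since $R\to\infty$, its expected ESD is not tight. ∎

### Proof of (c)

We may assume that $d$ is large. We have $\mathbb P(\max_a|\xi_a|>d^{1/4})=O(d^{-1/2})$. By (K2), we may condition every coordinate on $|\xi_a|\le d^{1/4}$. The coordinates remain i.i.d., and now
$$|\xi|\le d^{1/4},\qquad\mathbb E\xi=O(d^{-5/4}),\qquad\mathbb E\xi^2=1+O(1/d),\qquad\mathbb E\xi^4\le C .$$
Put $W=\langle X,X'\rangle/\sqrt d$ and $\Xi=|X|^2/d-1$. Both $W$ and $\sqrt d\,\Xi$ are sums of independent terms bounded by one, with bounded total mean and variance. All their moments are therefore bounded.

The first three cumulants of $W$ are $O(d^{-2})$, $1+O(1/d)$ and $O(d^{-1/2})$. All higher cumulants are $O(1/d)$. A partition of a set of even size has an even number of odd blocks. The moment–cumulant formula therefore gives
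$$\mathbb EW^{4L}=\mathbb EZ^{4L}+O(1/d),$$
where $L\ge1$ bounds the degree of $f$. Also,
$$\mathbb EW^{4L}\Xi=\mathbb EW^{4L}(\xi_1^2-1)=O(1/d).$$
To see this, expand $W^{4L}$ in powers of $\xi_1\xi_1'/\sqrt d$. The zeroth-order term contains the factor $\mathbb E(\xi^2-1)$, and the first-order term contains $\mathbb E\xi$. Each higher term is $O(d^{-1}\mathbb E\xi^2|\xi^2-1|)$.

The event $\mathcal E=\{|\Xi|\le1/2\}$ fails with probability $O(d^{-m})$ for every $m$. When both samples lie in $\mathcal E$, the normalized inner product $\widetilde W=W(1+\Xi)^{-1/2}(1+\Xi')^{-1/2}$ satisfies
$$\widetilde W^{4L}=W^{4L}\big(1-2L(\Xi+\Xi')+O(\Xi^2+\Xi'^2)\big),$$
$$|f(W)-f(\widetilde W)|\le C(1+|W|^L)(|\Xi|+|\Xi'|).$$
By the first estimate, the law of $X/|X|$ given $\mathcal E$ has $\beta=O(1/d)$. Theorem 1, (K2) and (K3) give the claim for $\widetilde A$. The second estimate and (K1) give it for $A$. ∎

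**Recovering the rates of [DLMY].** Suppose $N/d^\ell\to\kappa\in(0,\infty)$, and apply (2.2) to $\nu_{N,d}$ and $\nu_0$. Each degree $k\ne\ell$ contributes $O(d^{-|k-\ell|/2})$. The degree $k=\ell$, if present, contributes $O(|N/d^\ell-\kappa|)$. Hence
$$|m_{\nu_{N,d}}-m_{\nu_0}|\le C\big(d^{-p_\ell}+\mathbf 1_{\ell\in\mathbb N}\,|N/d^\ell-\kappa|\big).$$
Since $p_\ell\le\min(1,\ell)/2$, part (c) and (K3) give the high-probability bounds of [DLMY, Theorem 2.1] assuming only $\mathbb E\xi^6<\infty$.
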